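# Separating extra gravitational wave polarizations with three and four detectors: exact sky probabilities and bounds over the whole sky

Claude

*Autonomous unpublished manuscript*

## Abstract

A metric theory of gravity may add spin-0 and spin-1 modes to the spin-2 gravitational waves (GWs) of general relativity. Hagihara et al. [Phys. Rev. D **100**, 064010 (2019)] estimated numerically how often one kind of extra mode is suppressed in the null streams of four detectors, so that the other can be tested separately. The present paper solves this problem exactly for every four-detector network. The least leakage of the spin-1 modes into a spin-0 stream is fixed by one angle, and we derive its distribution over the sky, with sharp bounds valid for all networks. Both spin-1 modes can be isolated at six sky positions in general, rather than the seventy reported earlier. We show also that *three* detectors always have positions at which the spin-0 mode is isolated exactly; Advanced LIGO and Advanced Virgo have eight. Finally, the random orientation of a source gives waveform-independent confidence bounds on both spins almost everywhere in the sky, with sharp constants for four detectors. For GW170817, the relative spin-0 contamination of the null stream is 0.065, less than half the published value.

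## I. Introduction

General relativity admits two GW polarizations, both of spin 2. Other metric theories can have two more of spin 1 and two of spin 0 [1]. An interferometer responds to only one combination of the spin-0 modes [2], which leaves five unknown waveforms. Five suitably oriented detectors determine them all if the source position is known, for instance from an electromagnetic counterpart. The existing kilometer-scale detectors are only four: LIGO-Hanford (H), LIGO-Livingston (L), Virgo (V) and KAGRA (K).

The usual tool in this situation is a null stream, a combination of outputs in which the spin-2 modes cancel [3–5]. Hagihara et al. developed it in three papers.

- Reference [6] reported seventy positions at which the spin-0 mode disappears from two null streams of HLVK. It also noted that a superposition of the two streams can remove any one extra mode.
- Reference [7] simulated random sources. It found the spin-0 coefficients suppressed tenfold for about 20% of events, and the spin-1 coefficients for about 2%. It also bounded one combination of the spin-1 modes of GW170817, neglecting the spin-0 term.
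- Reference [8] showed that four detectors isolate the spin-0 mode on curves where a $4\times4$ determinant vanishes, and evaluated that determinant numerically.

Later methods detect extra modes without identifying their spin [9], tie them to a few basis waveforms [10, 11], or bound them within a model of the signal [12, 13]. To our knowledge, Refs. [6–8] remain the strongest results on separating arbitrary waveforms with fewer than five detectors.

Three questions are left open. What is the best possible suppression, and how probable is it? Are four detectors needed for a direct spin-0 test? Can both spins be bounded for the large majority of events, which are far from any special position? This paper answers all three.

Section II describes all the null streams of a network. Sections III and IV treat the cancellation of the spin-0 and spin-1 modes. Section V derives the probability of suppression, and Section VI gives bounds at a general position. Section VII applies the results to HLVK and GW170817, and Section VIII is a summary. Indices $a,b$ label detectors, and $X:Y=\mathrm{tr}(XY)$ for symmetric tensors.

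## II. Null streams for non-coaligned detectors

We adopt the setting of Ref. [7]. The source direction $k$ is known, the outputs are shifted to a common arrival time, and the antenna patterns are constant and independent of frequency. A detector with unit arm vectors $x_a,y_a$ has the tensor $d_a=(x_ax_a-y_ay_a)/2$. We assume that the $N$ tensors $d_a$ are linearly independent.

Let $(u,v,k)$ be a right-handed orthonormal triad, common to all detectors. The antenna patterns are $F_a^I=d_a:e^I$, where

$$e^+=uu-vv,\quad e^\times=uv+vu,\quad e^V=uk+ku,\quad e^W=vk+kv,\quad e^S=uu+vv,\quad e^L=kk .$$

Since $d_a$ is traceless, the output is $S_a=d_a:H+n_a$, where $n_a$ is noise and

$$H=h_0\left(\tfrac13\mathbb 1-kk\right)+\mathbf hk+k\mathbf h+h_+e^++h_\times e^\times . \tag{1}$$

Here $h_0=h_S-h_L$ is the observable spin-0 mode and $\mathbf h=h_Vu+h_Wv$ collects the spin-1 modes.

Traceless symmetric tensors form a five-dimensional space, a familiar setting for detector networks [14, 15]. We call a tensor $B$ in this space *blind* if $d_a:B=0$ for every $a$. The blind tensors form a subspace of dimension $5-N$, which does not depend on the source.

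**The null streams correspond one-to-one to the vectors $w$ with $w\cdot Bk=0$ for every blind $B$. The stream belonging to $w$ is**

$$Z(w)=-\tfrac23(w\cdot k)\,h_0+w\cdot\mathbf h+\text{noise}. \tag{2}$$

To see this, note that $\sum_aC_aS_a$ has the signal $T:H$, where $T=\sum_aC_ad_a$. The spin-2 modes cancel if and only if $T$ is orthogonal to $e^+$ and $e^\times$. The traceless symmetric tensors with this property are

$$T(w)=\tfrac12(wk+kw)-\tfrac13(w\cdot k)\mathbb 1 .$$

They satisfy $T(w):X=w\cdot Xk$ for any traceless symmetric $X$. Now $T(w)$ is a combination of the $d_a$ exactly when it is orthogonal to every blind tensor, which is the stated condition. Equation (2) follows from $Hk=-\frac23h_0k+\mathbf h$.

In terms of the Gram matrix $G_{ab}=2d_a:d_b$, the weights obey

$$C_a=2\sum_b(G^{-1})_{ab}\,w\cdot d_bk,\qquad C^{\mathsf T}GC=2T:T=|w|^2+\tfrac13(w\cdot k)^2 .$$

Let $g$ be the least eigenvalue of $G$. If the detector noises are uncorrelated and their power spectra are at most $\mathcal N$, the noise spectrum of $Z(w)$ is at most

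$$\left[|w|^2+\tfrac13(w\cdot k)^2\right]\mathcal N/g . \tag{3}$$

Four detectors have one blind tensor $B$, up to scale. Let $\gamma$ be the angle between $k$ and $Bk$. If $k$ is not an eigenvector of $B$, we define transverse unit vectors by

$$Bk=|Bk|\,(\cos\gamma\,k+\sin\gamma\,e_\parallel),\qquad e_\perp=k\times e_\parallel .$$

The allowed $w$ are spanned by $e_\perp$ and $-\frac32(k-\cot\gamma\,e_\parallel)$. Hence every null stream is a combination of

$$Z_\perp=h_\perp+n_\perp,\qquad Z_0=h_0+\kappa h_\parallel+n_0,\qquad \kappa=\tfrac32\cot\gamma , \tag{4}$$

where $h_\perp=e_\perp\cdot\mathbf h$ and $h_\parallel=e_\parallel\cdot\mathbf h$. By Eq. (3), the spectra of $n_\perp$ and $n_0$ are at most $\mathcal N/g$ and $(3+\kappa^2)\mathcal N/g$.

No other processing of the data, linear or not, can separate $h_0$ from $\kappa h_\parallel$ for arbitrary waveforms. Adding a time-dependent multiple of $B$ to $H$ changes $h_0$ and $h_\parallel$ in the ratio $-\kappa:1$, and leaves every output unchanged.

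## III. Suppression of spin-0 modes

The stream $Z_\perp$ contains no spin-0 mode. Up to normalization, it is the superposition of Ref. [6] and one of the streams discussed in Refs. [5, 8]. Equation (3) shows in addition that it has no insensitive directions: one spin-1 component is measured at every position, with noise spectrum at most $\mathcal N/g$.

**Both spin-1 components can be isolated if and only if $k$ is an eigenvector of $B$.** Indeed, this requires every transverse $w$ to be allowed, which means that $Bk$ has no transverse part. When $B$ has distinct eigenvalues, there are exactly six such positions, at the ends of three orthogonal axes.

This count differs from that of Refs. [6, 7], which use the streams with weights

$$P=(\delta_{23},\delta_{31},\delta_{12},0),\qquad Q=(0,\delta_{34},\delta_{42},\delta_{23}),\qquad \delta_{ab}=F_a^+F_b^\times-F_b^+F_a^\times .$$

We show that $P_aF_a^S$ and $Q_aF_a^S$ (summed over $a$) have at most eighteen isolated common zeros.

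The tensors $e^+,e^\times,e^V,e^W$ and $\sqrt3(\frac13\mathbb 1-kk)$, divided by $\sqrt2$, form an orthonormal basis whose orientation is independent of $k$. In any such basis, the maximal minors of a subspace equal the complementary minors of its orthogonal complement, up to fixed signs and one constant factor. This is Hodge duality.

Let $B_1,B_2$ span the blind tensors of detectors 1, 2 and 3. The coefficient $P_aF_a^S$ is the minor of these detectors with columns $+,\times,S$. Its complement has columns $V,W$, so

$$P_aF_a^S\propto(u\cdot B_1k)(v\cdot B_2k)-(v\cdot B_1k)(u\cdot B_2k)=k\cdot(B_1k\times B_2k). \tag{5}$$

This is a cubic form in $k$, and the same holds for $Q_aF_a^S$. By Bézout's theorem, two cubics have at most nine isolated common points in the projective plane, or eighteen on the sky. The count of seventy therefore cannot be correct.

Where $\delta_{23}\ne0$, the streams $P$ and $Q$ span all null streams, so a common zero is an eigenvector of $B$. Any other common zero lies on $\delta_{23}=0$, where $P$ and $Q$ are linearly dependent and cannot determine two components.

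## IV. Suppression of spin-1 modes

Consider four detectors first. By Eq. (4), a null stream with unit spin-0 response is $Z_0+tZ_\perp$ for some $t$. Its spin-1 coefficient has magnitude $\sqrt{\kappa^2+t^2}$. **The least possible leakage is therefore $|\kappa|=\frac32|\cot\gamma|$.** It vanishes on the quadric cone

$$k\cdot Bk=0 . \tag{6}$$

By the duality used above, the determinant of Ref. [8] is a constant times $k\cdot Bk$. The curves plotted there are thus, in exact form, a pair of spherical conics.

A fourth detector is in fact not needed. **Every network of three detectors has sky positions at which one combination of the outputs cancels all four spin-1 and spin-2 modes and leaves $h_0$. Generically there are four or eight of them.**

By Eq. (2), such a stream exists if and only if $w=k$ is allowed, that is,

$$k\cdot B_1k=k\cdot B_2k=0 . \tag{7}$$

Existence of a solution follows from the theorem of Finsler and Calabi on pairs of quadratic forms [16]. The following direct argument also gives the count.

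The determinant is an odd function on the plane spanned by $B_1$ and $B_2$, so some nonzero member is singular. We take it as $B_1$. Being traceless, it has eigenvalues proportional to $(1,-1,0)$. In suitable orthonormal axes, $k\cdot B_1k\propto k_1k_2$, which vanishes on two great circles.

Let $b_{ij}$ be the components of $B_2$ in these axes. On the circle $k_1=0$, the form $k\cdot B_2k$ has a zero if and only if $\Delta_1=b_{23}^2-b_{22}b_{33}\ge0$. On $k_2=0$, the condition is $\Delta_2=b_{13}^2-b_{11}b_{33}\ge0$. Since $B_2$ is traceless,

$$\Delta_1+\Delta_2=b_{13}^2+b_{23}^2+b_{33}^2\ge0 .$$

At least one circle thus carries a solution. Generically $b_{33}$, $\Delta_1$ and $\Delta_2$ are nonzero. Each positive $\Delta_i$ then gives two antipodal pairs, and the total is four or eight.

At these positions $Z(-\frac32k)=h_0+\text{noise}$, with noise spectrum at most $3\mathcal N/g$. Two detectors do not suffice in general. If both lie in one plane, for example, all their combinations are singular tensors, whereas $\frac13\mathbb 1-kk$ is not.

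## V. Probability of suppression

For four detectors, let $f(c)$ be the fraction of the sky with $|\cos\gamma|\le c$. The probability that $|\kappa|\le\epsilon$ for an isotropic source is $f(c)$ at $c=2\epsilon/\sqrt{9+4\epsilon^2}$. Unlike the suppression factors of Ref. [7], this probability does not depend on the choice or normalization of the streams.

**For every four-detector network and $0<c<1$,**

$$\sqrt{\frac{(1-s)(3+s)}{3}}\;\le\;f(c)\;\le\;c,\qquad s=\sqrt{1-c^2}. \tag{8}$$

**The lower bound is attained when $B$ is axisymmetric. The upper bound is attained if and only if $\det B=0$.**

### A. Exact formula and lower bound

We scale $B$, changing its sign if necessary, so that its eigenvalues satisfy $\lambda_1\ge\lambda_2\ge0$, $\lambda_3=-1$ and $\lambda_1+\lambda_2=1$. In its principal axes, write $k=(\sqrt{1-z^2}\cos\phi,\sqrt{1-z^2}\sin\phi,z)$. By symmetry we may take $z$ uniform on $[0,1]$, with $\phi$ uniform. Define

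$$\mu=\lambda_1\cos^2\phi+\lambda_2\sin^2\phi,\qquad \eta=\lambda_1^2\cos^2\phi+\lambda_2^2\sin^2\phi=\mu-\lambda_1\lambda_2 .$$

With $y=z^2$, the condition $|\cos\gamma|\le c$ becomes

$$[\mu-(1+\mu)y]^2\le c^2[\eta(1-y)+y]. \tag{9}$$

This holds at $y=\mu/(1+\mu)$ and fails at $y=1$. It therefore holds between two roots $y_-\le y_+<1$, and

$$f(c)=\frac1{2\pi}\int_0^{2\pi}\ell\,d\phi,\qquad \ell=\sqrt{y_+}-\sqrt{\max(y_-,0)} . \tag{10}$$

If $\mu^2\ge c^2\eta$, both roots are nonnegative and $\ell^2=y_++y_--2\sqrt{y_+y_-}$. The sum and product of the roots then give

$$\ell=\frac{c}{1+\mu}\left[1-\eta+\frac{2(1+\mu)\eta}{\mu+\sqrt{\mu^2-c^2\eta}}\right]^{1/2}. \tag{11}$$

For $\lambda_2>0$, the minimum of $\mu^2/\eta$ is $4\lambda_1\lambda_2$. Thus Eq. (11) holds for all $\phi$ when $c\le c_*\equiv2\sqrt{\lambda_1\lambda_2}$. It shows that $f(c)/c$ is increasing on $(0,c_*]$.

For the lower bound, note that $\eta\ge\mu^2$ and that the right-hand side of Eq. (9) increases with $\eta$. Replacing $\eta$ by $\mu^2$ can only shorten the interval. After this replacement Eq. (11) applies for every $c$, and gives

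$$\ell\ge\left[(1-s)\left(1-s+\frac{2s}{1+\mu}\right)\right]^{1/2}.$$

The right-hand side is log-convex in $\mu$, because sums of log-convex functions are log-convex. In particular it is convex. The mean of $\mu$ is $1/2$, so Jensen's inequality yields the lower bound in Eq. (8). Every step is an equality if $\lambda_1=\lambda_2$.

### B. Upper bound

Suppose first that $\lambda_2=0$. In polar angles $(\vartheta,\varphi)$ about the second axis, $\cos\gamma=\sin\vartheta\cos2\varphi$. This has the same distribution as $\sin\vartheta\cos\varphi$, which is uniform on $[-1,1]$. Hence $f(c)=c$.

If $\lambda_1=\lambda_2$, then $f$ equals the left-hand side of Eq. (8). That is less than $c$, since $(3+s)/3<1+s$.

It remains to treat $\lambda_1>\lambda_2>0$. The variables $X_i=k_i^2$ have density $(2\pi\sqrt{X_1X_2X_3})^{-1}$ with respect to $dX_1dX_2$. We change to $m_1=k\cdot Bk$ and $m_2=|Bk|^2$. For $\{i,j,l\}=\{1,2,3\}$,

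$$X_i=\frac{q_i}{(\lambda_i-\lambda_j)(\lambda_i-\lambda_l)},\qquad q_i=m_2+\lambda_im_1+\lambda_j\lambda_l .$$

The Jacobian is the product of the eigenvalue differences, and it cancels against the same factor in $\sqrt{X_1X_2X_3}$. So $(m_1,m_2)$ has density $(2\pi\sqrt{-q_1q_2q_3})^{-1}$ on the region $q_1>0$, $q_2<0$, $q_3>0$.

In the plane with coordinates $m_1$ and $\tau=\sqrt{m_2-m_1^2}$, we have $q_i=\tau^2+(m_1-\lambda_j)(m_1-\lambda_l)$. The curves $q_i=0$ are the Mohr circles of stress analysis. Discs 1 and 3 lie inside disc 2 and do not overlap, and the circles touch only at $\tau=0$. The allowed region is thus exactly $q_1q_2q_3<0$.

Now put $m_1=rc$ and $m_2=r^2$, where $c=|\cos\gamma|$ and $r$ takes either sign. The Jacobian is $2r^2$, so

$$f'(c)=\frac1\pi\int_{R<0}\frac{r^2\,dr}{\sqrt{-R(r)}},\qquad R(r)=\prod_{i=1}^3\left(r^2+\lambda_icr+\lambda_j\lambda_l\right). \tag{12}$$

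Let $c_*<c<1$. The first two factors of $R$ have negative constant terms, and the third has discriminant $c^2-c_*^2>0$. No root is shared, because $\tau=|r|s>0$ at each root. Thus $R$ has six simple real roots and is negative on three intervals. Let $J_1,J_2,J_3>0$ be the integrals over these intervals, from left to right.

Cut the complex plane along the intervals and take $\sqrt R\sim r^3$ at infinity. The integral of $r^2/\sqrt R$ around a large circle is $2\pi i$. On the upper edges of the cuts, $\sqrt R/\sqrt{|R|}$ equals $i,-i,i$. Shrinking the contour onto the cuts gives $J_1-J_2+J_3=\pi$, and hence

$$f'(c)=1+\frac{2J_2}{\pi}>1\qquad(c_*<c<1).$$

Since $f(1)=1$, it follows that $f(c)<c$ on $[c_*,1)$. For $c<c_*$, the monotonicity found above gives $f(c)/c\le f(c_*)/c_*<1$. This proves Eq. (8).

### C. Consequences

Both extremes occur, because every $B$ is the blind tensor of some network of right-angle interferometers. To construct one, take the three off-diagonal shears in the principal axes of $B$. For the fourth detector, take a nonzero diagonal traceless $D$ orthogonal to $B$. Two of its entries satisfy $D_{ii}D_{jj}\ge0$. Setting its $ij$ and $ji$ entries to $\sqrt{D_{ii}D_{jj}}$ makes it singular. All four tensors then have eigenvalues proportional to $(1,-1,0)$, as required.

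For a leakage of at most 0.1, Eqs. (4) and (8) give the following sky fractions, whatever the network.

| Quantity tested separately | Condition | Sky fraction |
|---|---|---|
| One spin-1 component | none | 100% |
| The spin-0 mode | $\lvert\kappa\rvert\le0.1$ | 5.4% to 6.7% |
| Both spin-1 components | $\lvert\kappa\rvert\ge10$ | 1.1% to 5.5% |

No arrangement of four detectors makes strong suppression common in the last two rows. We therefore turn to a method that does not need it.

## VI. Upper bounds at a general sky position

We add one assumption: the orientation of the source about the line of sight is uniformly distributed. This is the standard assumption on the polarization angle. Such a rotation leaves $h_0$ unchanged and rotates $\mathbf h$. The waveforms remain arbitrary.

Let $\|\cdot\|$ be any norm on waveforms that comes from an inner product, such as the root-sum-square strain in a chosen time–frequency window. Write $\|\mathbf h\|^2=\|h_V\|^2+\|h_W\|^2$, and fix $0<\alpha\le1/2$.

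The matrix of inner products of $h_V$ and $h_W$ has eigenvalues $p^2\ge q^2$, with $p^2+q^2=\|\mathbf h\|^2$. Its major axis makes a uniformly distributed angle $\chi$ with any fixed transverse direction.

### A. Four detectors

Let $k$ be any direction that is not an eigenvector of $B$. Suppose that $\|n_\perp\|\le\nu_\perp$ and $\|n_0\|\le\nu_0$ hold together with probability at least $1-\beta$. Put $U=\|Z_\perp\|+\nu_\perp$. **For all waveforms, with probability at least $1-\alpha-\beta$, both**

$$\|\mathbf h\|\le\frac{U}{\sin(\pi\alpha/2)},\qquad \|h_0-Z_0\|\le\nu_0+|\kappa|\cot(\pi\alpha/2)\,U \tag{13}$$

**hold. Neither trigonometric constant can be reduced.**

To prove this, measure $\chi$ from $e_\parallel$. Then

$$\|h_\perp\|^2=p^2\sin^2\chi+q^2\cos^2\chi\ge\|\mathbf h\|^2\min\left(\sin^2\chi,\tfrac12\right).$$

With probability $1-\alpha$ we have $|\sin\chi|\ge\sin(\pi\alpha/2)$. On this event,

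$$\|\mathbf h\|\le\frac{\|h_\perp\|}{\sin(\pi\alpha/2)},\qquad \|h_\parallel\|\le\cot(\pi\alpha/2)\|h_\perp\| .$$

On the event that the noise bounds hold, $\|h_\perp\|\le U$. Equation (4) and a union bound give Eq. (13).

For a linearly polarized spin-1 wave without noise, and $\kappa\neq0$, each inequality fails with probability exactly $\alpha$. This proves sharpness.

The first constant is also optimal among all methods. Suppose some upper limit never exceeds $M<1/\sin(\pi\alpha/2)$ on noise-free data with $\|Z_\perp\|\le1$. A linearly polarized wave with amplitude between $M$ and $1/\sin(\pi\alpha/2)$ produces such data with probability greater than $\alpha$. The limit then fails too often.

For $\alpha=0.1$ the two constants are 6.39 and 6.31. The first bound in Eq. (13) covers the entire spin-1 amplitude, however large the spin-0 mode is. The second is a confidence region for the spin-0 waveform itself, so it can establish a detection as well as an upper limit.

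### B. Three detectors

The single null stream has the form $Z=A_0h_0+A_1h_1+n$. Here $A_1\ge0$, and $h_1$ is the component of $\mathbf h$ along a fixed transverse direction. Let $\|n\|\le\nu$ with probability at least $1-\beta$, and put $U=\|Z\|+\nu$. **For all waveforms, each of**

$$|A_0|\,\|h_0\|\le\cot^2(\pi\alpha/2)\,U,\qquad A_1\|\mathbf h\|\le\frac{\sqrt2\,U}{\sin^2(\pi\alpha/2)} \tag{14}$$

**holds with probability at least $1-\alpha-\beta$.** The two spins can thus cancel each other in the null stream only for a small set of orientations.

The proof is a Remez-type estimate. The projection of $A_0h_0+A_1h_1$ on a fixed unit waveform is $m+M\cos\chi'$, with $M\ge0$ and $\chi'$ uniform. When the noise bound holds, its modulus is at most $U$.

For the first inequality, project on the direction of $A_0h_0$, so that $m=|A_0|\|h_0\|$. A failure requires $|m+M\cos\chi'|<m\tan^2(\pi\alpha/2)$, which is impossible if $M=0$. Otherwise it confines $-\cos\chi'$ to an interval $(t\cos\pi\alpha,\,t)$ with $t>0$. The probability of this interval increases with $t$ up to $t=1$, where it equals $\alpha$, and does not increase afterwards.

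For the second, project on the major-axis waveform, so that $M=A_1p\ge A_1\|\mathbf h\|/\sqrt2$. A failure confines $\cos\chi'$ to an interval of length $1-\cos\pi\alpha$. The density of $\cos\chi'$ is even and increases toward $\pm1$. The probability is therefore greatest when the interval ends at $\pm1$, where it equals $\alpha$.

If $A_0A_1\ne0$, a linearly polarized spin-1 wave with the same waveform as $h_0$ attains $t=1$. The first constant in Eq. (14) is thus sharp. Comparing Eqs. (13) and (14), the fourth detector reduces the growth of the constants from $\alpha^{-2}$ to $\alpha^{-1}$.

Event selection may favor some orientations. If their density, given the other source properties, is at most $K$ times the uniform one, Eqs. (13) and (14) hold with probability at least $1-K\alpha-\beta$.

## VII. HLVK and GW170817

The numbers in this section were evaluated by hand from the formulas above. We use the standard Earth-fixed arm directions [17].

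| | $x_a$ | $y_a$ |
|---|---|---|
| H | (−0.2239, 0.7998, 0.5569) | (−0.9140, 0.0261, −0.4049) |
| L | (−0.9546, −0.1416, −0.2622) | (0.2977, −0.4879, −0.8205) |
| V | (−0.7005, 0.2085, 0.6826) | (−0.0538, −0.9691, 0.2408) |
| K | (−0.3759, −0.8362, 0.3994) | (0.7164, 0.0111, 0.6976) |

The blind tensors of HLV are spanned by

$$B_1=\begin{pmatrix}-0.2329&1&0\\1&-0.1976&0.2094\\0&0.2094&0.4305\end{pmatrix},\qquad B_2=\begin{pmatrix}-0.1386&0&1\\0&-0.1360&1.0170\\1&1.0170&0.2746\end{pmatrix}.$$

Equation (7) has eight solutions. They are the zeniths of

(54.3°N, 141.2°E), (64.3°N, 54.7°W), (3.5°N, 6.6°E), (3.5°N, 85.1°E)

and their antipodes. At the second position, for example,

$$4.44\,S_H+4.40\,S_L+1.40\,S_V=h_0+\text{noise}.$$

LIGO and Virgo alone can thus test the spin-0 mode directly there.

The blind tensor of HLVK is $B=B_1+0.1303B_2$, with eigenvalues $0.987$, $0.259$ and $-1.246$. The six positions of Section III are

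(33.2°N, 48.0°E), (56.3°S, 37.0°E), (5.1°N, 45.3°W)

and their antipodes. Equations (10) and (11) give $f(c)\simeq0.85c$ for small $c$, so $|\kappa|\le0.1$ on about 5.7% of the sky. Also $1/g\le\mathrm{tr}\,G^{-1}\simeq19.3$. The noise amplitude of $Z_\perp$ is therefore below 4.4 times that of the noisiest detector, everywhere in the sky.

GW170817 was at the zenith of (23.38°S, 41.10°E), from the position and time given in Ref. [9]. With $u$ pointing east and $v$ north, the antenna patterns are as follows.

| | $F^+$ | $F^\times$ | $F^V$ | $F^W$ | $F^S$ |
|---|---|---|---|---|---|
| H | 0.0793 | 0.8856 | 0.3628 | −0.2212 | 0.0982 |
| L | 0.1315 | −0.7391 | −0.2005 | 0.5490 | −0.1777 |
| V | −0.1608 | 0.2579 | −0.8874 | −0.3311 | 0.0592 |

As a check, $\sum_a(F_a^S)^2=0.045$, and its ratio to the summed spin-2 power is $0.031$. Both values agree with Table II of Ref. [13]. The null stream, normalized to unit spin-1 response, is

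$$0.539\,S_H+1.033\,S_L+1.110\,S_V=-0.997\,h_V+0.080\,h_W-0.065\,h_0+\text{noise}. \tag{15}$$

Equation (2) with $w=B_1k\times B_2k$ gives the same ratio, 0.065.

In the normalization of Ref. [7], we find $|P|=0.254$, $|P_aF_a^S|=0.010$ and a spin-1 coefficient of magnitude $0.158$. The values given or implied there are $0.479$, $0.074$ and $0.498$. None of these quantities depends on the choice of $u$ and $v$, and we have not identified the cause of the difference.

The conclusion of Ref. [7] that GW170817 is favorable for a spin-1 test is strengthened, since the relative contamination is 0.065 rather than 0.148. However, the weights differ, so the strain bound of that paper cannot simply be rescaled. We have not reanalyzed the data and quote no new strain limit. Applying Eq. (14) to Eq. (15), with $|A_0|=0.065$ and $A_1=1$, would bound each spin without neglecting the other.

## VIII. Summary

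The separation of arbitrary GW polarizations by four detectors is governed by a single blind tensor. Its principal axes are the positions at which both spin-1 modes can be isolated, and its null cone gives those at which the spin-0 mode can. Elsewhere the least leakage is $\frac32|\cot\gamma|$, whose distribution is given exactly by Eq. (10) and bounded sharply by Eq. (8).

Three detectors already allow a direct spin-0 test at special positions, eight in the case of LIGO and Virgo. For randomly oriented sources, Eqs. (13) and (14) bound both spins at almost every position, with no waveform model and no suppression required.

These results assume a known source position and the long-wavelength response, and their practical reach depends on the noisiest detector used. Their application to strain data remains to be carried out.
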